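\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Almost-Orthogonality in Schatten Classes\\ and a Weak-Type Cotlar--Stein Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Cotlar--Stein lemma bounds a sum of operators $T_j$ by the $\ell^1$ norms of the rows of the matrices $(\|T_j^*T_k\|^{1/2})$ and $(\|T_jT_k^*\|^{1/2})$. In the first part of this paper we prove that the weak $\ell^1$ norms of the rows suffice. In particular, the borderline decay
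\[
\|T_j^*T_k\|,\ \|T_jT_k^*\|\ \le\ (1+|j-k|)^{-2}
\]
implies that $\sum_j T_j$ is bounded. No slower rate of decay does so.

In the second part we turn to Carbery's problem in the Schatten classes and in $L^p$. Suppose that the $m$-th largest orthogonality coefficient in each row is at most $a_m$. For every such sequence and every $1<p\le\infty$ we determine, up to absolute factors, the best constant in
\[
\Big\|\sum_j T_j\Big\|_p\ \le\ C\Big(\sum_j\|T_j\|_p^p\Big)^{1/p}.
\]
For $p\ge2$ it is finite exactly when $(a_m)$ lies in the Lorentz space $\ell^{p',p}$, whereas the best previous results require $\ell^{p'}$. For $2\le p<\infty$ the upper bound follows from a single majorization inequality for the singular values of $\sum_jT_j$.
\end{abstract}

\section{Introduction and the main results}

Let $\Sp_p$ be the Schatten--von Neumann class on a Hilbert space, with $\|T\|_p^p=\sum_i\mu_i(T)^p$, where $\mu_1(T)\ge\mu_2(T)\ge\dots$ are the singular values of $T$. We write $\Sp_\infty$ for the bounded operators, $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm, and $1/p+1/p'=1$. Diagonal operators give the commutative case of functions in $L^p$. Carbery~\cite{Carbery2009} studied the following problem.

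\begin{question}\label{q1}
How much pairwise orthogonality does a sequence $(T_j)_j\subset\Sp_p$ need in order that $\sum_j\|T_j\|_p^p<\infty$ imply $\sum_jT_j\in\Sp_p$\,?
\end{question}

He measured orthogonality by a symmetric matrix of numbers $\alpha_{jk}\in[0,1]$ such that
\begin{align}\label{hyp}
\|T_j^*T_k\|_{p/2},\ \|T_jT_k^*\|_{p/2}\ \le\ \alpha_{jk}^2\,\|T_j\|_p\|T_k\|_p\qquad\text{for all } j,k.
\end{align}
The model case is $p=\infty$, where the lemma of Cotlar and Stein~\cite{Cotlar,KS} states that
\begin{align}\label{CS}
\Big\|\sum_jT_j\Big\|^2\le\Big(\sup_j\sum_k\|T_j^*T_k\|^{1/2}\Big)\Big(\sup_j\sum_k\|T_jT_k^*\|^{1/2}\Big).
\end{align}
Calder\'on--Vaillancourt~\cite{CV} replaced the maximal row sums by the $\ell^2\to\ell^2$ norms of the two matrices. A short proof of both results was given recently by Hartz--Scherer~\cite{HS}.

For even integers $p$, Carbery showed that $\sup_j\sum_k\alpha_{jk}<\infty$ is enough in Question~\ref{q1}. The sharpened triangle inequalities that he proposed for functions were studied by Carlen--Frank--Ivanisvili--Lieb~\cite{CFIL}, Ivanisvili--Mooney~\cite{IM}, Carlen--Frank--Lieb~\cite{CFL} and Aghajani--Kinnunen~\cite{AK}. Chen--de Dios Pont--Ivanisvili--Madrid--Wang~\cite{CDIMW} then proved, for functions and integers $p\ge2$, that $\alpha_{jk}$ can be replaced by $\alpha_{jk}^{p'}$ in Carbery's inequality, and by no higher power. Finally, Chen--Ivanisvili--Madrid--Wang~\cite{CIMW} obtained
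\begin{align}\label{CIMW}
\Big\|\sum_jT_j\Big\|_p\le\big\|(\alpha_{jk}^{p'})\big\|_{\ell^2\to\ell^2}^{1/p'}\Big(\sum_j\|T_j\|_p^p\Big)^{1/p}
\end{align}
for operators and all $2\le p\le\infty$.

In the basic situation $\alpha_{jk}=\gamma(|j-k|)$, the estimate \eqref{CIMW} requires $\gamma\in\ell^{p'}$, just as \eqref{CS} requires $\gamma\in\ell^1$. The optimality of the power $p'$ does not make this condition necessary. To ask for the exact condition, call a sequence $1=a_1\ge a_2\ge\dots\ge0$ a \emph{profile}. We say that $(\alpha_{jk})$ \emph{has profile} $a$ if, for every $m$, each row has fewer than $m$ entries larger than $a_m$. For instance, if $\gamma$ is nonincreasing and $\gamma(0)=1$, then $(\gamma(|j-k|))$ has the profile $a_m=\gamma(\lfloor m/2\rfloor)$. Let $C_p(a)$ be the least constant such that
\begin{align}\label{Cp}
\Big\|\sum_jT_j\Big\|_p\le C_p(a)\Big(\sum_j\|T_j\|_p^p\Big)^{1/p}
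\end{align}
for all finite sequences that satisfy \eqref{hyp} with a matrix of profile $a$. For $p=\infty$ the last factor is $\sup_j\|T_j\|$.

\begin{question}\label{q2}
For which profiles is $C_p(a)$ finite, and how large is it?
\end{question}

We answer Question~\ref{q2} for all $1<p\le\infty$. The known summability conditions turn out to be too strong for every $p>2$, including the classical case $p=\infty$. Our first theorem replaces the $\ell^1$ norms in \eqref{CS} by the weak $\ell^1$ norms
\[
\|(x_k)_k\|_{\ell^{1,\infty}}=\sup_{t>0}\ t\cdot\#\{k:|x_k|\ge t\}.
\]

\begin{theorem}\label{weakCS}
For any sequence of bounded operators $(T_j)_j$ we have
\begin{align}\label{wCS}
\Big\|\sum_jT_j\Big\|^2\le 42^2\,\sup_j\big\|(\|T_j^*T_k\|^{1/2})_k\big\|_{\ell^{1,\infty}}\ \sup_j\big\|(\|T_jT_k^*\|^{1/2})_k\big\|_{\ell^{1,\infty}},
\end{align}
and the series converges strongly if the right-hand side is finite. More generally, for $1<q<\infty$ the same holds with the two powers $1/2$ replaced by $1/q$ and $1/q'$, and with $42^2$ replaced by $c_qc_{q'}$, where $c_q=18+12q/(q-1)^2$.
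\end{theorem}

Together with Proposition~\ref{powers}, this shows that for $0<q,r<\infty$ the assumptions
\begin{align}\label{qr}
\|T_j^*T_k\|\le(1+|j-k|)^{-q},\qquad\|T_jT_k^*\|\le(1+|j-k|)^{-r},\qquad j,k\in\mathbb Z,
\end{align}
force the sum to be bounded if and only if $\frac1q+\frac1r\le1$. For $N$ operators and $q=r=2$, the bounds of \cite{KS,CV,HS} are of order $\log N$.

In the second part of the paper we treat all exponents. Put
\[
K_p(a)=\begin{cases}
\big(\sum_m a_m^p\big)^{1/p'},&1<p\le2,\\[1mm]
\big(\sum_m m^{p-2}a_m^p\big)^{1/p},&2\le p<\infty,\\[1mm]
\sup_m\, m\,a_m,&p=\infty.
\end{cases}
\]
For $p\ge2$ this is the quasi-norm of the Lorentz space $\ell^{p',p}$, which is strictly larger than $\ell^{p'}$ when $p>2$.

\begin{theorem}\label{profile}
For every $1<p\le\infty$ and every profile $a$,
\[
\tfrac13K_p(a)\le C_p(a)\le63\,K_p(a).
\]
The lower bound holds already for nonnegative functions indexed by integers, with $\alpha_{jk}=a_{2|j-k|+1}$. For $p<\infty$, the condition $K_p(a)<\infty$ is necessary and sufficient for $\sum_jT_j$ to converge in $\Sp_p$ whenever $\sum_j\|T_j\|_p^p<\infty$ and \eqref{hyp} holds with a matrix of profile $a$.
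\end{theorem}

In particular, Question~\ref{q1} is settled for every matrix $(\gamma(|j-k|))$ with nonincreasing $\gamma$, and the answer is the same for functions and for operators. As an example, let $2<p<\infty$ and $\gamma(m)=(1+m)^{-1/p'}\log^{-\beta}(e+m)$, $\beta\ge0$. Then \eqref{CIMW} needs $\beta>1/p'$, while the exact condition is $\beta>1/p$.

For $2\le p<\infty$ the upper bound comes from an inequality that involves no exponent. Call a symmetric matrix of positive numbers $(\rho_{jk})$ \emph{admissible} if
\begin{align}\label{adm}
\#\{k:\rho_{jk}\le R\}\le R\qquad\text{for all } j \text{ and all } R>0.
\end{align}
On $\mathbb Z^d$ one can take $\rho_{jk}=(2|j-k|_\infty+1)^d$.

\begin{theorem}\label{major}
Let $T=\sum_jT_j$ be a finite sum of compact operators, and let $(\rho_{jk})$ be admissible. For every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\begin{align}\label{maj}
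\tr\Phi\Big(\frac{T^*T}{43^2}\Big)\le\frac12\sum_{j,k}\frac{\tr\Phi\big(\rho_{jk}^2|T_j^*T_k|\big)+\tr\Phi\big(\rho_{jk}^2|T_jT_k^*|\big)}{\rho_{jk}^{2}}.
\end{align}
In particular, for $2\le p<\infty$,
\begin{align}\label{HLS}
\Big\|\sum_jT_j\Big\|_p^p\le\frac{43^p}{2}\sum_{j,k}\rho_{jk}^{\,p-2}\Big(\|T_j^*T_k\|_{p/2}^{p/2}+\|T_jT_k^*\|_{p/2}^{p/2}\Big).
\end{align}
\end{theorem}

Other choices of $\Phi$ give estimates in the weak Schatten classes (Remark~\ref{weakSch}), and a slight extension contains \eqref{CIMW} up to an absolute factor (Remark~\ref{hybrid}). We have not tried to optimize the numerical constants.

\begin{remark}
The scalar counterparts of these estimates are known or elementary. For commuting self-adjoint operators the Cotlar--Stein lemma reduces to a statement about numbers (cf.\ Sz.-Nagy~\cite{SzNagy}), and then \eqref{wCS} is easy: if $x_j\ge0$, $x_jx_k\le\rho_{jk}^{-2}$ and $x=\max_jx_j>0$, then $\sum_kx_k\le\int_0^\infty\min(x,x^{-1}z^{-2})\,dz=2$. The continuous version of this fact is a case of an inequality of T.~Chen~\cite{Chen}. Likewise, for nonnegative numbers indexed by $\mathbb Z^d$, \eqref{HLS} is a discrete form of the reversed Hardy--Littlewood--Sobolev inequality of Dou--Zhu~\cite{DZ} and Beckner~\cite{Beckner}. For functions and $1<p\le2$, the sufficiency of $K_p(a)<\infty$ follows from~\cite{IM}.
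\end{remark}

\subsection{Structure of the paper and the idea of the proof}

Section~\ref{examples} contains the examples that give the lower bounds. Theorem~\ref{weakCS} is proved in Section~\ref{secweak} and Theorem~\ref{major} in Section~\ref{secmajor}. In Section~\ref{complete} we prove the upper bounds of Theorem~\ref{profile}. The proof of one lemma about two matrices is postponed to Appendix~\ref{app}.

As in \cite{HS}, we first pass to positive operators $A_j$. The proofs in \cite{HS,CIMW} continue by estimating the block matrix $(A_j^{1/2}A_k^{1/2})$ through the norms of its blocks. This cannot give \eqref{wCS}; see Remark~\ref{gram}. We instead write $\sum_jA_j$ as an integral of the spectral projections $\one_{(s,\infty)}(A_j)$, and divide the pairs of projections into near and far ones. The dividing line depends on both spectral levels. Far pairs are handled by the hypothesis and a Schur test. For near pairs we use no orthogonality at all. Each projection has only a bounded amount of near neighbours at lower levels, and a Bessel-type inequality then shows that near pairs contribute a term of lower order.

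\section{Proofs}

\subsection{Counterexamples}\label{examples}

A function $f$ on a countable measure space $(X,\nu)$ corresponds to the diagonal operator with entries $\nu(\{\omega\})^{1/p}f(\omega)$. This correspondence is linear and preserves all the norms in \eqref{hyp} and \eqref{Cp}. The next construction is a multiscale version of the example with common and private sets in~\cite{CDIMW}.

\begin{proposition}\label{lower}
Let $1<p\le\infty$. Suppose that \eqref{Cp} holds with a constant $C$ for all finite sequences of nonnegative functions that satisfy \eqref{hyp} with $\alpha_{jk}=a_{2|j-k|+1}$. Then $C\ge\frac13K_p(a)$.
\end{proposition}

Each row of this matrix is part of the list $a_1,a_3,a_3,a_5,a_5,\dots$, so the matrix has profile $a$.

\begin{proof}
Put $b_m=a_{2m-1}$, so that $\alpha_{jk}=b_{|j-k|+1}$. Since $a_{2m}\le a_{2m-1}=b_m$, we have $K_p(b)\ge2^{-1/p'}K_p(a)$ in all three ranges of $p$. It is therefore enough to prove that $C\ge K_p(b)$ for $p\ge2$, and that $C\ge\frac12K_p(b)$ for $p<2$. By monotone convergence we may replace $b_m$ by $0$ for all $m$ larger than some $L$.

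If $p=\infty$, take $f_j=\one_{\{j\}}+b_N\one_{\{0\}}$ for $j=1,\dots,N$. Then \eqref{hyp} holds, and $C\ge Nb_N$ for every $N$.

Let $p<\infty$ and $d_m=b_m^p-b_{m+1}^p$, so that $\sum_md_m=1$. Let $\nu$ be a translation invariant measure on the collection of nonempty sets $I\subset\mathbb Z$ of diameter less than $L$, with $0<\nu_0:=\nu\{I:0\in I\}<\infty$. Put $f_j(I)=\one_I(j)$. Then $\|f_j\|_p^p=\nu_0$, and \eqref{hyp} becomes
\begin{align}\label{pairs}
\nu\{I:j,k\in I\}\le\nu_0\,b_{|j-k|+1}^p=\nu_0\sum_{m>|j-k|}d_m\qquad(j\ne k).
\end{align}
Moreover,
\[
\Big\|\sum_{j=1}^Nf_j\Big\|_p^p=\sum_{j=1}^N\int_{I\ni j}\big|I\cap[1,N]\big|^{p-1}d\nu\ge(N-2L)\int_{I\ni0}|I|^{p-1}d\nu .
\]
Letting $N\to\infty$, we see that \eqref{pairs} implies
\begin{align}\label{low}
C^p\ge\frac1{\nu_0}\int_{I\ni0}|I|^{p-1}d\nu .
\end{align}

For $p\ge2$, give the mass $d_m/m$ to each interval of $m$ consecutive integers. Then $\nu_0=1$ and \eqref{pairs} holds, so
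\[
C^p\ge\sum_md_mm^{p-1}=\sum_m\big(m^{p-1}-(m-1)^{p-1}\big)b_m^p\ge\sum_mm^{p-2}b_m^p .
\]

For $p<2$, put $M=\sum_mb_m^p=\sum_mmd_m$. We claim that $C\ge(M/4)^{1/p'}$, which is at least $\frac12K_p(b)$. If $M<2$ this follows from $C\ge1$. Otherwise let $n=\lfloor M/2\rfloor\ge M/4$. For each $m\ge n$ and each interval of $m$ consecutive integers, spread the mass $md_m/n^2$ uniformly over the $n$-element subsets of that interval. Let $\nu$ be the sum of these measures. A given integer lies in $m$ such intervals, and in a fraction $n/m$ of the subsets of each. Hence
\[
\nu_0=\frac1n\sum_{m\ge n}md_m\ge\frac{M-n}{n}\ge1 .
\]
Two distinct integers $j,k$ lie together in at most $m$ such intervals, and in none if $m\le|j-k|$. They lie in a fraction at most $n^2/m^2$ of the subsets of each. This gives \eqref{pairs}, and \eqref{low} yields $C^p\ge n^{p-1}$, as claimed.
\end{proof}

\begin{proposition}\label{powers}
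If $q,r>0$ and $\frac1q+\frac1r>1$, then there are finite sequences that satisfy \eqref{qr} and for which $\|\sum_jT_j\|$ is arbitrarily large.
\end{proposition}

\begin{proof}
Passing to adjoints, we may assume $q\ge r$. Let $L$ be a large integer and $M=\lfloor L^{q/r-1}\rfloor$. With orthonormal vectors $e_i$, set $T_j=L^{-q/2}e_{\lceil j/L\rceil}e_1^*$ for $j=1,\dots,LM$. Then $\|T_j^*T_k\|\le L^{-q}$, and this product vanishes if $|j-k|\ge L$. Also $\|T_jT_k^*\|=L^{-q}\le(LM)^{-r}$. Thus \eqref{qr} holds, while $\|\sum_jT_j\|^2=L^{2-q}M\ge\frac12L^{q(1/q+1/r-1)}\to\infty$.
\end{proof}

\begin{remark}\label{gram}
The matrix $(1+|j-k|)^{-1}=\int_0^1z^{|j-k|}dz$, $1\le j,k\le N$, is positive semidefinite, so it is the Gram matrix of some unit vectors. The projections $A_j$ onto these vectors satisfy $\|A_j^{1/2}A_k^{1/2}\|=(1+|j-k|)^{-1}$, but $\|\sum_jA_j\|$ is of order $\log N$. Hence a weak $\ell^1$ bound for the norms $\|A_j^{1/2}A_k^{1/2}\|$ does not suffice, and Proposition~\ref{posnorm} below fails for $q=1$.
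\end{remark}

\subsection{The proof of Theorem~\ref{weakCS}}\label{secweak}

Until the end of the proof the index set $J$ is finite. We begin with the standard reduction to positive operators; compare~\cite{HS}. Let $T_j=U_j|T_j|$ be the polar decomposition and let $0<\theta<1$. If $X$ is the row with entries $U_j|T_j|^\theta$ and $Y$ is the column with entries $|T_j|^{1-\theta}$, then
\begin{align}\label{fact}
\sum_jT_j=XY,\qquad XX^*=\sum_j|T_j^*|^{2\theta},\qquad Y^*Y=\sum_j|T_j|^{2(1-\theta)} .
\end{align}
We have $T_jT_k^*=U_j|T_j||T_k|U_k^*$ and $|T_j||T_k|=U_j^*T_jT_k^*U_k$. Thus $T_jT_k^*$ and $|T_j||T_k|$ have the same norm and the same singular values. The same is true of $T_j^*T_k$ and $|T_j^*||T_k^*|$.

\begin{lemma}\label{rank}
Let $(b_{jk})_{j,k\in J}$ be a symmetric nonnegative matrix in which the $m$-th largest entry of each row is at most $a_m$. Then there is an admissible matrix of integers $(\rho_{jk})$ with $b_{jk}\le a_{\rho_{jk}}$.
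\end{lemma}

\begin{proof}
Arrange row $j$ in nonincreasing order, breaking ties arbitrarily, and let $m_{jk}$ be the position of $b_{jk}$. Take $\rho_{jk}=\max(m_{jk},m_{kj})$. Then \eqref{adm} holds because $k\mapsto m_{jk}$ is injective, and $b_{jk}=b_{kj}$ is bounded by both $a_{m_{jk}}$ and $a_{m_{kj}}$.
\end{proof}

Now fix positive operators $(A_j)_{j\in J}$ and an admissible matrix $(\rho_{jk})$. Equip $\Omega=J\times(0,\infty)$ with the product of counting measure and Lebesgue measure. Points of $\Omega$ are always written as $x=(j,s)$ and $y=(k,t)$. By the spectral theorem,
\[
S:=\sum_jA_j=\int_\Omega P_x\,dx,\qquad\text{where}\quad P_x=\one_{(s,\infty)}(A_j).
\]
The integral is taken in the strong sense, and $P_x=0$ outside a set of finite measure. So for every orthogonal projection $E$ of finite rank,
\begin{align}\label{expand}
\tr(ES)=\int_\Omega\|P_xE\|_2^2\,dx,\qquad\tr(ES^2)=\iint_{\Omega^2}\tr(EP_xP_y)\,dx\,dy .
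\end{align}
We call a pair $(x,y)$ \emph{near} if
\[
\rho_{jk}\le R(s,t):=\max(s,t)^{-1/4}\min(s,t)^{-3/4},
\]
and \emph{far} otherwise. Both relations are symmetric.

\begin{lemma}[near pairs]\label{near}
For every orthogonal projection $E$ of finite rank,
\[
\iint_{\mathrm{near}}|\tr(EP_xP_y)|\,dx\,dy\le4\big(\tr(ES)\big)^{1/2}\Big(\int_\Omega\tr(EP_ySP_y)\,dy\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The integrand is symmetric, so the left-hand side is twice the integral over the set $\mathcal N$ of near pairs with $t\le s$. By \eqref{adm}, for each fixed $x$ the set $\{y:(x,y)\in\mathcal N\}$ has measure at most
\[
\int_0^sR(s,t)\,dt=s^{-1/4}\int_0^st^{-3/4}\,dt=4 .
\]
Since $\tr(EP_xP_y)=\tr\big((P_xE)^*P_xP_yE\big)$, we have $|\tr(EP_xP_y)|\le\|P_xE\|_2\|P_xP_yE\|_2$. By the Cauchy--Schwarz inequality, the integral over $\mathcal N$ is at most
\[
\Big(4\int_\Omega\|P_xE\|_2^2\,dx\Big)^{1/2}\Big(\iint_{\Omega^2}\tr(EP_yP_xP_y)\,dx\,dy\Big)^{1/2}.
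\]
It remains to integrate in $x$ in both factors.
\end{proof}

\begin{lemma}[far pairs]\label{far}
For $q>1$ and every nonnegative $\xi\in L^2(\Omega)$,
\[
\iint_{\mathrm{far}}\frac{\xi(x)\xi(y)}{(\rho_{jk}^2st)^{q/2}}\,dx\,dy\le\frac{8q}{(q-1)^2}\int_\Omega\xi(x)^2\,dx .
\]
\end{lemma}

\begin{proof}
By \eqref{adm}, for every $j$ and every $R>0$,
\[
\sum_{k:\,\rho_{jk}>R}\rho_{jk}^{-q}=\int_R^\infty qz^{-q-1}\,\#\{k:R<\rho_{jk}\le z\}\,dz\le\frac q{q-1}R^{1-q}.
\]
We use $2\xi(x)\xi(y)\le(s/t)^{1/2}\xi(x)^2+(t/s)^{1/2}\xi(y)^2$ and symmetry, and then sum in $k$. This bounds the left-hand side by
\[
\frac q{q-1}\int_\Omega\xi(x)^2\int_0^\infty\big(\sqrt{st}\,R(s,t)\big)^{1-q}\,\frac{dt}t\,dx .
\]
Since $\sqrt{st}\,R(s,t)=\max(s/t,t/s)^{1/4}$, the inner integral equals $8/(q-1)$.
\end{proof}

\begin{proposition}\label{posnorm}
Let $q>1$. If $\|A_j^{q/2}A_k^{q/2}\|\le\rho_{jk}^{-q}$ for all $j,k$, then $\|S\|\le c_q$.
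\end{proposition}

\begin{proof}
Let $h_s(z)=z^{-q/2}$ for $z>s$, and $h_s(z)=0$ otherwise. Then
\[
\|P_xP_y\|=\big\|h_s(A_j)A_j^{q/2}A_k^{q/2}h_t(A_k)\big\|\le(\rho_{jk}^2st)^{-q/2}.
\]
Let $E$ be the projection onto a unit vector $v$, and put $F=8q/(q-1)^2$. We have $|\tr(EP_xP_y)|\le\|P_xP_y\|\,\|P_xv\|\,\|P_yv\|$. By Lemma~\ref{far} with $\xi(x)=\|P_xv\|$, the far pairs contribute at most $F\langle Sv,v\rangle$ to $\tr(ES^2)$ in \eqref{expand}. Also
\[
\int_\Omega\tr(EP_ySP_y)\,dy=\int_\Omega\langle SP_yv,P_yv\rangle\,dy\le\|S\|\langle Sv,v\rangle ,
\]
so by Lemma~\ref{near} the near pairs contribute at most $4\|S\|^{1/2}\langle Sv,v\rangle$. Therefore
\[
\|Sv\|^2\le\big(4\|S\|^{1/2}+F\big)\langle Sv,v\rangle .
\]
Taking the supremum over $v$ gives $\|S\|\le4\|S\|^{1/2}+F\le\frac13\|S\|+12+F$. Hence $\|S\|\le18+\frac32F=c_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weakCS}]
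Since $c_2=42$, it suffices to prove the general statement. Let $M_1$ and $M_2$ be the two suprema, taken with the powers $1/q$ and $1/q'$. We may assume that they are positive and finite. Lemma~\ref{rank} gives an admissible matrix with $\|T_j^*T_k\|^{1/q}\le M_1/\rho_{jk}$. Proposition~\ref{posnorm} then applies to $A_j=|T_j^*|^{2/q}/M_1$. The same argument works for the adjoints, and we obtain
\[
\Big\|\sum_j|T_j^*|^{2/q}\Big\|\le c_qM_1,\qquad\Big\|\sum_j|T_j|^{2/q'}\Big\|\le c_{q'}M_2 .
\]
By \eqref{fact} with $\theta=1/q$, for every vector $v$,
\[
\Big\|\sum_{j\in J}T_jv\Big\|^2\le c_qM_1\sum_{j\in J}\big\langle|T_j|^{2/q'}v,v\big\rangle\le c_qc_{q'}M_1M_2\|v\|^2 .
\]
For an infinite sequence, these inequalities hold for every finite set $J$ of indices. The second one shows that the series in the middle converges. The first one then shows that the partial sums of $\sum_jT_jv$ form a Cauchy sequence.
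\end{proof}

\subsection{The proof of Theorem~\ref{major}}\label{secmajor}

We will use Horn's inequality~\cite{Horn,Bhatia}: if $f$ is continuous and nondecreasing on $[0,\infty)$ and $f(e^z)$ is convex, then for all matrices $X,Y$ and all $n$,
\begin{align}\label{horn}
\sum_{i\le n}f\big(\mu_i(XY)\big)\le\sum_{i\le n}f\big(\mu_i(X)\mu_i(Y)\big).
\end{align}
By the singular value decomposition, any matrix $X$ is the sum of a matrix of norm at most $\tau$ and a matrix with singular values $(\mu_i(X)-\tau)_+$. We call this \emph{cutting $X$ at height $\tau$}.

In Section~\ref{secweak} we used that $\|AB\|\le\tau$ gives the bound $\tau/(st)$ for products of spectral projections of $A$ and $B$. The next lemma is a stable version of this fact.

\begin{lemma}\label{two}
Let $A,B$ be positive definite matrices, $P_s=\one_{(s,\infty)}(A)$, $Q_t=\one_{(t,\infty)}(B)$, and $\tau>0$. Then
\[
\int_0^\infty\!\!\int_0^\infty\sum_i\Big(\mu_i(P_sQ_t)-\frac\tau{st}\Big)_+^2\,ds\,dt\le\pi\tr\big(|AB|-\tau\big)_+ .
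\]
\end{lemma}

The proof is given in Appendix~\ref{app}.

\begin{proposition}[main inequality]\label{main}
Let $S=\sum_jA_j$ be a finite sum of positive semidefinite matrices, and let $(\rho_{jk})$ be admissible. For all $u>0$ and $n\ge1$,
\[
\sum_{i\le n}\mu_i(S)^2\le43^2\Big(nu+\sum_{j,k}\tr\big(|A_jA_k|-u\rho_{jk}^{-2}\big)_+\Big).
\]
\end{proposition}

\begin{proof}
By homogeneity we take $u=1$, and by continuity we assume that all $A_j$ are positive definite. We may also assume that $n$ does not exceed the dimension. Put
\[
D_{jk}=\tr\big(|A_jA_k|-\rho_{jk}^{-2}\big)_+,\qquad D=\sum_{j,k}D_{jk}.
\]
Choose an orthonormal basis in which $S$ is diagonal with entries $\mu_i=\mu_i(S)$. Let $E$ be the projection onto the first $n$ basis vectors, and let $\sigma^2=\tr(ES^2)=\sum_{i\le n}\mu_i^2$. Then $\tr(ES)\le\sqrt n\,\sigma$. We estimate $\sigma^2$ by means of \eqref{expand}.

\medskip
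\noindent\textbf{Step 1: near pairs.} Let $e_i$ be the diagonal entries of $E$. Both $(e_i)$ and $(\mu_i)$ are nonincreasing. Hence every orthogonal projection $P=P^2$ satisfies
\[
\tr(ESP)-\tr(EPSP)=\frac12\sum_{i,l}(e_i-e_l)(\mu_i-\mu_l)|P_{il}|^2\ge0 .
\]
It follows that $\int\tr(EP_ySP_y)\,dy\le\int\tr(ESP_y)\,dy=\sigma^2$. By Lemma~\ref{near}, the near pairs contribute at most $4(\sqrt n\,\sigma)^{1/2}\sigma$.

\medskip
\noindent\textbf{Step 2: far pairs.} Write $\tr(EP_xP_y)=\tr(P_xP_y\cdot P_yEP_x)$ and cut $P_xP_y$ at height $(\rho_{jk}^2st)^{-1}$. Since $\|P_yEP_x\|_1\le\|P_xE\|_2\|P_yE\|_2$, we get
\[
|\tr(EP_xP_y)|\le\frac{\|P_xE\|_2\|P_yE\|_2}{\rho_{jk}^2st}+\zeta(x,y)\,\|P_yEP_x\|_2,
\]
where $\zeta(x,y)^2=\sum_i\big(\mu_i(P_xP_y)-(\rho_{jk}^2st)^{-1}\big)_+^2$. By Lemma~\ref{far} with $q=2$, the integral of the first term over the far pairs is at most $16\tr(ES)\le16\sqrt n\,\sigma$. Lemma~\ref{two} with $\tau=\rho_{jk}^{-2}$ gives $\iint_{\Omega^2}\zeta^2\le\pi D$, and
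\[
\iint_{\Omega^2}\|P_yEP_x\|_2^2\,dx\,dy=\iint_{\Omega^2}\tr(P_xEP_yE)\,dx\,dy=\tr(SESE)=\sigma^2 .
\]
So the integral of the second term is at most $\sqrt{\pi D}\,\sigma$.

\medskip
\noindent\textbf{Step 3: conclusion.} Adding the contributions and dividing by $\sigma$, we find
\begin{align}\label{step3}
\sigma\le4(\sqrt n\,\sigma)^{1/2}+16\sqrt n+\sqrt{\pi D}\le\frac\sigma3+28\sqrt n+\sqrt{\pi D}.
\end{align}
Thus $\sigma\le42\sqrt n+\frac32\sqrt{\pi D}$, and $\sigma^2\le(42^2+\frac94\pi)(n+D)\le43^2(n+D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{major}]
For $\varepsilon>0$ consider the finite rank operators
\begin{align}\label{trunc}
T_j^\varepsilon=T_j\one_{(\varepsilon,\infty)}(|T_j|)=\one_{(\varepsilon,\infty)}(|T_j^*|)\,T_j .
\end{align}
Replacing every $T_j$ by $T_j^\varepsilon$ multiplies $T_j^*T_k$ and $T_jT_k^*$ by projections on both sides. Since $\Phi$ is nondecreasing, the right-hand side of \eqref{maj} does not increase. As $\varepsilon\to0$, the singular values of $\sum_jT_j^\varepsilon$ tend to those of $T$. By Fatou's lemma it therefore suffices to consider matrices.

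Put $S=\sum_j|T_j|$ and $S_*=\sum_j|T_j^*|$. By \eqref{fact} with $\theta=\frac12$ and by \eqref{horn},
\[
\sum_{i\le n}\mu_i(T)^2\le\sum_{i\le n}\mu_i(S_*)\mu_i(S)\le\frac12\sum_{i\le n}\big(\mu_i(S_*)^2+\mu_i(S)^2\big).
\]
Applying Proposition~\ref{main} to $S_*$ and $S$, we obtain
\[
\sum_{i\le n}\Big(\frac{\mu_i(T)^2}{43^2}-u\Big)\le\frac12\sum_{j,k}\frac{\tr(\rho_{jk}^2|T_j^*T_k|-u)_++\tr(\rho_{jk}^2|T_jT_k^*|-u)_+}{\rho_{jk}^2}.
\]
Maximizing over $n\ge0$ gives \eqref{maj} for $\Phi(z)=(z-u)_+$ with $u>0$, and the case $u=0$ follows by continuity. Every $\Phi$ as in the theorem has the form $\Phi(z)=\int_{[0,\infty)}(z-u)_+\,d\nu(u)$ with a positive measure $\nu$. Integrating in $u$ proves \eqref{maj}. The choice $\Phi(z)=z^{p/2}$ gives \eqref{HLS}.
\end{proof}

\begin{remark}\label{weakSch}
Let $\|X\|_{q,\infty}=\sup_ii^{1/q}\mu_i(X)$. For $q>1$ and $u>0$ we have
\[
u\,\#\{i:\mu_i(X)\ge2u\}\le\tr(|X|-u)_+\le\frac{u^{1-q}}{q-1}\|X\|_{q,\infty}^q .
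\]
Taking $q=p/2$ and $\Phi(z)=(z-u)_+$ in \eqref{maj}, we see that for $2<p<\infty$ the estimate \eqref{HLS} also holds with weak Schatten norms on both sides, with a constant that depends only on $p$.
\end{remark}

\begin{remark}\label{hybrid}
Suppose that in \eqref{adm} we count only the pairs outside a symmetric set $\mathcal E\subset J\times J$, and that the matrix $(\rho_{jk}^{-1}\one_{\mathcal E}(j,k))$ has norm at most $1$ on $\ell^2$. Then Theorem~\ref{major} holds with $44$ in place of $43$. Indeed, Steps 1 and 2 apply to the pairs $(j,k)\notin\mathcal E$. For $(j,k)\in\mathcal E$, cut $A_j^{1/2}A_k^{1/2}$ at height $\rho_{jk}^{-1}$. The squares of its singular values are the eigenvalues of $A_jA_k$, so by Weyl's majorant theorem~\cite{Bhatia} the remainder has Hilbert--Schmidt norm at most $D_{jk}^{1/2}$. Hence
\[
|\tr(EA_jA_k)|\le\rho_{jk}^{-1}\|A_j^{1/2}E\|_2\|A_k^{1/2}E\|_2+D_{jk}^{1/2}\|A_k^{1/2}EA_j^{1/2}\|_2 .
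\]
Summing over $\mathcal E$ adds at most $\sqrt n+\sqrt D$ to the right-hand side of \eqref{step3}, which proves the claim. If all $\alpha_{jk}>0$, the choice $\mathcal E=J\times J$ and $\rho_{jk}=\|(\alpha_{il}^{p'})\|_{\ell^2\to\ell^2}\,\alpha_{jk}^{-p'}$ in \eqref{HLS} gives \eqref{CIMW} up to the factor $44$. Zero entries are handled by continuity.
\end{remark}

\section{Completing the proof of Theorem~\ref{profile}}\label{complete}

The lower bound is Proposition~\ref{lower}. For the upper bound we may assume that $K_p(a)<\infty$, so that $a_m\to0$. Let $T=\sum_jT_j$ be a finite sum that satisfies \eqref{hyp} with a matrix of profile $a$, and put $w_j=\|T_j\|_p$.

\medskip
\noindent\textbf{Step 1: $p=\infty$.} Both suprema in \eqref{wCS} are at most $K_\infty(a)\max_jw_j$. Hence $C_\infty(a)\le42K_\infty(a)$.

\medskip
\noindent\textbf{Step 2: $2\le p<\infty$.} Lemma~\ref{rank} gives an admissible matrix of integers with $\alpha_{jk}\le a_{\rho_{jk}}$. By \eqref{HLS}, symmetry, and the inequality $2(w_jw_k)^{p/2}\le w_j^p+w_k^p$,
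\[
\|T\|_p^p\le43^p\sum_jw_j^p\sum_k\rho_{jk}^{\,p-2}a_{\rho_{jk}}^p .
\]
Write $a_\rho^p=\sum_{m\ge\rho}(a_m^p-a_{m+1}^p)$. By \eqref{adm}, the inner sum is at most
\[
\sum_m(a_m^p-a_{m+1}^p)\,m^{p-1}=\sum_m\big(m^{p-1}-(m-1)^{p-1}\big)a_m^p\le(p-1)K_p(a)^p .
\]
Since $43(p-1)^{1/p}\le43e^{1/e}<63$, we get $C_p(a)\le63K_p(a)$.

\medskip
\noindent\textbf{Step 3: $1<p<2$.} We claim that positive operators $A_j\in\Sp_p$ satisfy
\begin{align}\label{small}
\Big\|\sum_jA_j\Big\|_p\le\Big(\sum_j\|A_j\|_p^p\Big)^{1-2/p'}\Big(\sum_{j,k}\|A_jA_k\|_{p/2}^{p/2}\Big)^{1/p'}.
\end{align}
By the truncation \eqref{trunc} and continuity, we may assume that the $A_j$ are positive definite matrices. Put $G(z)=\sum_jA_j^{p(1-z/2)}$ and $\theta=2/p'$. Then $G(\theta)=\sum_jA_j$ and $\frac1p=(1-\theta)+\frac\theta2$. The three lines theorem for Schatten norms~\cite[Chapter 2]{Simon} gives
\[
\|G(\theta)\|_p\le\Big(\sup_{t\in\mathbb R}\|G(it)\|_1\Big)^{1-\theta}\Big(\sup_{t\in\mathbb R}\|G(1+it)\|_2\Big)^\theta .
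\]
The triangle inequality gives $\|G(it)\|_1\le\sum_j\|A_j\|_p^p$. A product of two orthogonal projections has nonnegative trace, so expanding in spectral projections yields
\[
\|G(1+it)\|_2^2\le\sum_{j,k}\tr\big(A_j^{p/2}A_k^{p/2}\big)\le\sum_{j,k}\|A_jA_k\|_{p/2}^{p/2}.
\]
The last step is the Araki--Lieb--Thirring inequality~\cite{Araki}, $\tr(B^rA^{2r}B^r)\le\tr\big((BA^2B)^r\big)$ for $A,B\ge0$ and $0<r\le1$, used with $r=p/4$. This proves \eqref{small}.

Apply \eqref{small} to $A_j=|T_j|$ and to $A_j=|T_j^*|$. In both cases
\[
\sum_{j,k}\|A_jA_k\|_{p/2}^{p/2}\le\sum_{j,k}\alpha_{jk}^p(w_jw_k)^{p/2}\le\Big(\sum_ma_m^p\Big)\sum_jw_j^p ,
\]
so $\|\sum_jA_j\|_p\le K_p(a)(\sum_jw_j^p)^{1/p}$. By \eqref{fact} and H\"older's inequality, $\|T\|_p^2\le\|\sum_j|T_j^*|\|_p\,\|\sum_j|T_j|\|_p$. Hence $C_p(a)\le K_p(a)$.

\medskip
\noindent\textbf{Step 4: infinite sums.} Let $p<\infty$. Principal submatrices inherit the profile. So if $K_p(a)<\infty$ and $\sum_j\|T_j\|_p^p<\infty$, then \eqref{Cp} shows that the partial sums of $\sum_jT_j$ form a Cauchy sequence in $\Sp_p$.

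If $K_p(a)=\infty$, then for each $l\ge1$ Proposition~\ref{lower} provides a finite sequence of nonnegative functions with $\sum_j\|f_j\|_p^p\le2^{-l}$ and $\|\sum_jf_j\|_p\ge1$. Place these sequences on disjoint measure spaces, and translate their indices to disjoint intervals. Their union satisfies \eqref{hyp} with $\alpha_{jk}=a_{2|j-k|+1}$ and has $\sum_j\|f_j\|_p^p\le1$, but its sum is not in $L^p$. Theorem~\ref{profile} is proved. \qed

\begin{remark}
The upper bounds also hold for functions on an arbitrary measure space. For $p=\infty$ one uses multiplication operators. For $p<\infty$, the inequalities \eqref{HLS} and \eqref{small} pass from diagonal matrices to simple functions, and then to $L^p$ by continuity.
\end{remark}

\appendix
\section{Spectral projections of two matrices}\label{app}

We deduce Lemma~\ref{two} from a scalar inequality.

\begin{lemma}\label{scalar}
If $\varphi,\psi:(0,\infty)\to[0,\infty)$ are nonincreasing, bounded, and vanish for large arguments, then
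\[
\int_0^\infty\!\!\int_0^\infty\log\big(1+\varphi(s)^2\psi(t)^2\big)\,ds\,dt\le\pi\Big(\int_0^\infty s\,\varphi(s)^2ds\Big)^{1/2}\Big(\int_0^\infty t\,\psi(t)^2dt\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $f(u)=u\,|\{\varphi>u\}|$ and $g(w)=w\,|\{\psi>w\}|$. The set $\{\varphi>u\}$ is an interval starting at $0$, so
\[
\int_0^\infty s\,\varphi(s)^2ds=\int_0^\infty2u\int_{\{\varphi>u\}}s\,ds\,du=\int_0^\infty f(u)^2\,\frac{du}u ,
\]
and similarly for $\psi$ and $g$. We have $\partial_u\partial_w\log(1+u^2w^2)=4uw(1+u^2w^2)^{-2}$. By Fubini's theorem and the substitution $w=z/u$, the left-hand side of the lemma equals
\[
\int_0^\infty\!\!\int_0^\infty\frac{4f(u)g(w)}{(1+u^2w^2)^2}\,du\,dw=\int_0^\infty\frac4{(1+z^2)^2}\int_0^\infty f(u)g(z/u)\,\frac{du}u\,dz .
\]
Now apply the Cauchy--Schwarz inequality to the inner integral, and use $\int_0^\infty4(1+z^2)^{-2}dz=\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
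Let $D=\tr(|AB|-\tau)_+$. Cutting $AB$ at height $\tau$ gives $AB=Y+Z$ with $\|Y\|\le\tau$ and $\|Z\|_1=D$. Factor $Z=VW$ with $\|V\|_2^2=\|W\|_2^2=D$, and put
\[
V_s=P_sA^{-1}V,\qquad W_t=WB^{-1}Q_t .
\]
Then $P_sQ_t=P_sA^{-1}YB^{-1}Q_t+V_sW_t$, and the first summand has norm at most $\tau/(st)$. Since also $\|P_sQ_t\|\le1$, we have
\[
\Big(\mu_i(P_sQ_t)-\frac\tau{st}\Big)_+\le\min\big(1,\mu_i(V_sW_t)\big).
\]
Let $\varphi_i(s)=\mu_i(V_s)$ and $\psi_i(t)=\mu_i(W_t)$. We use $\min(1,z)^2\le2\log(1+z^2)$, and then \eqref{horn} with $f(z)=\log(1+z^2)$, to get
\begin{align}\label{logs}
\sum_i\Big(\mu_i(P_sQ_t)-\frac\tau{st}\Big)_+^2\le2\sum_i\log\big(1+\varphi_i(s)^2\psi_i(t)^2\big).
\end{align}
The projections $P_s$ and $Q_t$ decrease and eventually vanish, so $\varphi_i$ and $\psi_i$ satisfy the assumptions of Lemma~\ref{scalar}. Since $\int_0^\infty sP_s\,ds=\frac12A^2$,
\[
\sum_i\int_0^\infty s\,\varphi_i(s)^2ds=\int_0^\infty s\,\tr\big(V^*A^{-1}P_sA^{-1}V\big)\,ds=\frac12\|V\|_2^2=\frac D2 ,
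\]
and the same holds for the $\psi_i$. Integrate \eqref{logs}, apply Lemma~\ref{scalar} for each $i$, and use the Cauchy--Schwarz inequality in $i$. The resulting bound is $2\pi\cdot D/2=\pi D$.
\end{proof}

\end{document}
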